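\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The Scherk--Kemperman Theorem without transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma=(V,E)$ be a reflexive locally finite relation with all degrees at least $d\ge 2$. Suppose that the out-neighbours of each vertex lie in at most $m$ orbits of the automorphism group.

We find an orbit such that, for every $v$ in this orbit and every finite set $F$ containing $v$,
$$|\Gamma(F)|\ge |F|+2+\Big\lceil\frac{d-2}{m}\Big\rceil-|\Gamma^-(v)\cap F|.$$
This is best possible for all $d$ and $m$. The orbits may be replaced by the fibres of a coherent configuration, so that no automorphism is needed.

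The case $m=1$ contains Hamidoune's extension of the Scherk--Kemperman Theorem to vertex-transitive relations, and carries it over to association schemes. The theorems of Mader and of Thomassen on cycles with one common vertex are also special cases.
\end{abstract}

\section{Introduction}

Consider two finite subsets $A,B$ of a group, with $A\cap B^{-1}=\{1\}$. The Scherk--Kemperman Theorem \cite{sch,kemp} asserts that $|AB|\ge |A|+|B|-1$.

Hamidoune \cite{ham} extended this inequality to graphs. Let $\Gamma$ be reflexive, locally finite and vertex-transitive. He proved that
\begin{equation}\label{ham}
|\Gamma(F)|\ge |F|+|\Gamma(v)|-|\Gamma^-(v)\cap F|
\end{equation}
for every finite set $F$ and every $v\in F$. A version for cofinite sets appears in \cite{ham2}. DeVos \cite{devos} later classified the critical product sets in arbitrary groups. These results all depend on a transitive group.

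For finite graphs, (\ref{ham}) is a statement about cycles. Directed cycles through $v$ are {\em openly disjoint} if any two of them meet only in $v$. By Menger's Theorem, (\ref{ham}) is equivalent to a theorem of Mader \cite{mader}: in a finite loopless vertex-transitive graph of degree $r$, each vertex lies on $r$ openly disjoint cycles.

Much less is true without symmetry. Thomassen showed that minimum degree $2$ forces two openly disjoint cycles \cite{tho1}, and that no minimum degree forces three \cite{tho2}. Even if all indegrees and outdegrees equal $r$, there need not be $r$ such cycles \cite{mader}. For these regular graphs, Steiner \cite{steiner} obtained a linear lower bound, and Chen, Wu and Chen \cite{cwc} placed the guaranteed number between $\lceil r/6\rceil$ and $5\lceil r/6\rceil$.

We determine what remains of (\ref{ham}) when the transitive group is removed. In place of a group we use a coherent configuration \cite{higman}. Its fibres play the role of orbits, and the orbits of any group of automorphisms are an example.

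Let $\Gamma$ be a reflexive locally finite graph which is a union of classes of a coherent configuration. Assume that, for every vertex $x$, we have $|\Gamma(x)|\ge d\ge 2$ and the set $\Gamma(x)\setminus\{x\}$ meets at most $m$ fibres. The total number of fibres may be infinite.

Our main result, Theorem \ref{main}, gives a fibre whose vertices $v$ satisfy
\begin{equation}\label{intro}
|\Gamma(F)|\ge |F|+2+\Big\lceil\frac{d-2}{m}\Big\rceil-|\Gamma^-(v)\cap F|
\end{equation}
for all finite sets $F$ containing $v$. The bound is optimal for every $d$ and $m$, already among finite graphs with $m$ orbits.

For $m=1$ the bound is that of (\ref{ham}), which is attained by $F=\{v\}$, and the gain lies in the hypothesis. In particular, (\ref{ham}) holds at every vertex for all reflexive relations of association schemes, whatever their automorphism groups. For general $m$, a finite loopless graph of minimum degree $r\ge1$ has $1+\lceil (r-1)/m\rceil$ openly disjoint cycles. This formula contains the positive results of Mader and Thomassen, and its sharpness accounts for the failure at three cycles.

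We work with the kernels of \cite{ham}, which come from Mader's vertex-fragments. The first step is to show that they respect the configuration. Averaging a minimizer over an equitable partition is a known device in linear programming \cite{gkms}, and cuts are averaged in association schemes in recent work on Brouwer's connectivity conjecture \cite{brouwer}. The passage to several fibres rests on an inequality for walks inside a kernel, Theorem \ref{walk}.

\section{Terminology}

A {\em graph} is a relation $\Gamma=(V,E)$ on a nonempty set $V$, and we identify it with $E$. We denote by $\Gamma(X)$ the image of $X$ and by $\Gamma^-$ the reverse relation. The {\em degree} of $x$ is $|\Gamma(x)|$. Unless stated otherwise, $\Gamma$ is reflexive and {\em locally finite}, that is, its degrees are finite. The sets $\Gamma^-(x)$ may be infinite.

Put $\partial(X)=\Gamma(X)\setminus X$. The elements of $\partial(x)=\Gamma(x)\setminus\{x\}$ are the {\em out-neighbours} of $x$. We also write $\partial^-(x)=\Gamma^-(x)\setminus\{x\}$. A {\em walk} is a sequence $x_0,\dots,x_k$, where $k\ge0$, with $x_i\in\partial(x_{i-1})$ for $1\le i\le k$.

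Since $\Gamma(X\cup Y)=\Gamma(X)\cup\Gamma(Y)$ and $\Gamma(X\cap Y)\subset\Gamma(X)\cap\Gamma(Y)$, finite sets satisfy
\begin{equation}\label{sub}
|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial(X)|+|\partial(Y)|.
\end{equation}

A {\em coherent configuration} on $V$ is a partition of $V\times V$ into {\em classes} such that:
\begin{itemize}
\item[(i)] the diagonal is a union of classes;
\item[(ii)] the reverse of a class is a class;
\item[(iii)] for any classes $R,S,T$, the cardinal $|R(x)\cap S(y)|$ is the same for all $(x,y)\in T$.
\end{itemize}
The classes contained in the diagonal partition $V$ into {\em fibres}. We write $[x]$ for the fibre of $x$. An {\em association scheme} is a coherent configuration on a finite set with one fibre. It need not be symmetric or commutative.

A relation is {\em coherent} if it is a union of classes. For example, the orbits on $V\times V$ of a group of automorphisms of $\Gamma$ form a coherent configuration. The graph $\Gamma$ is coherent for it, and its fibres are the orbits on $V$.

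We use the following standard facts without further mention. Coherent relations are closed under Boolean operations, reversal and composition, and (iii) remains true for coherent $R$ and $S$. Taking $R$ diagonal and $S=T^-$ in (iii), and using (ii), we see that each class lies in a product of two fibres. Taking $T$ diagonal and $S=R$, we see that $|R(x)|$ depends only on $[x]$. Hence $|\Theta(x)\cap O|$ depends only on $[x]$, for every coherent relation $\Theta$ and every fibre $O$.

From now on, $\Gamma$ is coherent for a fixed configuration. The {\em cells} of a vertex $v$ are the nonempty sets $R(v)$, where $R$ is a class. They partition $V$, and $\{v\}$ is one of them. Each $\Gamma^j(v)$ is a finite set and a union of cells. Thus a cell containing a vertex reachable from $v$ is finite, and all its vertices are reachable from $v$.

\begin{lemma}\label{density}
Let $R(v)$ and $S(v)$ be finite cells, with an arc of $\Gamma$ from the first to the second. Then, for every $u\in[v]$ and every $X\subset V$,
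$$\frac{|\Gamma(X)\cap S(u)|}{|S(u)|}\ge\frac{|X\cap R(u)|}{|R(u)|}.$$
\end{lemma}

\begin{proof}
By (iii), the number $a=|S(u)\cap\Gamma(x)|$ is the same for all $(u,x)\in R$, and $b=|R(u)\cap\Gamma^-(y)|$ is the same for all $(u,y)\in S$. Both are positive. Counting arcs gives $a|R(u)|=b|S(u)|$ and $a|X\cap R(u)|\le b|\Gamma(X)\cap S(u)|$.
\end{proof}

\section{Kernels}

We first recall some notions from \cite{ham}. A {\em $v$--Moser set} is a finite set $F$ with $F\cap\Gamma^-(v)=\{v\}$. Let $\mu(v)$ be the least value of $|\partial(F)|$ over these sets. Those attaining it are the {\em $v$--molecules}. By (\ref{sub}), two $v$--molecules intersect in a $v$--molecule. So there is a least one, the {\em kernel} $K_v$.

Every vertex of $K_v$ can be reached from $v$ by a walk in $K_v$. Indeed, the vertices so reached form a $v$--Moser set whose boundary lies in $\partial(K_v)$.

If $F$ is any finite set containing $v$, then $F\setminus\partial^-(v)$ is a $v$--Moser set. Hence
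\begin{equation}\label{reduce}
|\Gamma(F)|\ge |F|+\mu(v)+1-|\Gamma^-(v)\cap F|.
\end{equation}

The following is a form of the crossing lemma of \cite{mader,ham}.

\begin{lemma}\label{block}
Let $v=x_0,\dots,x_k=y$ be a walk in $K_v$, with $k\ge1$. Then either $K_y\subsetneq K_v$, or one of $x_0,\dots,x_{k-1}$ belongs to $\partial(K_y)$.
\end{lemma}

\begin{proof}
We have $x_{k-1}\notin K_y$. If $v\in\Gamma(K_y)$, then the first vertex of the walk outside $K_y$ belongs to $\partial(K_y)$.

If $v\notin\Gamma(K_y)$, then $K_v\cup K_y$ is a $v$--Moser set, while $K_v\cap K_y$ is a $y$--Moser set. By (\ref{sub}), the latter is a $y$--molecule. So $K_y\subset K_v\setminus\{v\}$.
\end{proof}

\begin{lemma}\label{coherent}
The relation $K=\{(v,x): x\in K_v\}$ is coherent, and $\mu$ is constant on each fibre.
\end{lemma}

\begin{proof}
Fix $v$. The cells of $v$ meeting $\Gamma(K_v)$ are finite. For $0<\lambda<1$, let $F_\lambda$ be the union of the finite cells $C$ with $|K_v\cap C|>\lambda|C|$. Define $G_\lambda$ in the same way from $\Gamma(K_v)$.

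The set $\partial^-(v)$ is a union of cells disjoint from $K_v$, so $F_\lambda$ is a $v$--Moser set. By Lemma \ref{density}, $\Gamma(F_\lambda)\subset G_\lambda$. Therefore
$$\int_0^1|\partial(F_\lambda)|\,d\lambda\le\int_0^1(|G_\lambda|-|F_\lambda|)\,d\lambda=|\Gamma(K_v)|-|K_v|=\mu(v).$$
The first integrand is everywhere at least $\mu(v)$. For all $\lambda$ close to $1$, the set $F_\lambda$ is the union of the cells contained in $K_v$. This union is thus a molecule, and so it equals $K_v$.

We may therefore write $K_v=\Theta(v)$, with $\Theta$ coherent and reflexive. Take $u\in[v]$. The sets
$$\Theta(u),\qquad \Gamma(\Theta(u)),\qquad \Theta(u)\cap\Gamma^-(u)$$
have the same sizes as the corresponding sets for $v$. So $\Theta(u)$ is a $u$--Moser set with boundary of size $\mu(v)$, and $\mu(u)\le\mu(v)$. Exchanging $u$ and $v$ gives equality. Now $K_u\subset\Theta(u)$, so that $|K_u|\le|K_v|$. Exchanging $u$ and $v$ once more, we obtain $K_u=\Theta(u)$.
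\end{proof}

The next proposition lets us count in a finite set even when $V$ is infinite.

\begin{proposition}\label{core}
There is a finite nonempty set $H\subset V$ such that $K_u\subset H$ for all $u\in H$, and such that the nonempty traces of the classes on $H\times H$ form a coherent configuration on $H$.
\end{proposition}

\begin{proof}
Choose a finite nonempty set $X$ with $|\partial(X)|$ minimal. For $u\in X$, inequality (\ref{sub}) gives $|\partial(K_u\cap X)|\le\mu(u)$. Hence $K_u\subset X$.

Let $H$ be a minimal nonempty subset of $X$ with $K(H)\subset H$. The relation $K^*=\bigcup_{j\ge1}K^j$ is coherent, and by minimality $K^*(u)=H$ for every $u\in H$. A class $R$ meeting $H\times H$ is therefore contained in $K^*$, and $R(u)\subset H$ for all $u\in H$. Thus the cardinals in (iii) do not change when we pass to the traces. Conditions (i) and (ii) are clear.
\end{proof}

We call such a set $H$ a {\em core}. Given a core, put $n(O)=|O\cap H|$ for each fibre $O$. Let $\Theta$ be coherent, and let $u\in O\cap H$ and $z\in O'\cap H$. Counting the pairs of $\Theta$ between two fibres of the core gives
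\begin{equation}\label{count}
n(O)\,|\Theta(u)\cap O'\cap H|=n(O')\,|\Theta^-(z)\cap O\cap H|.
\end{equation}

\section{A first step}

Lemma \ref{coherent} makes the counting argument of Mader and Hamidoune available in association schemes.

\begin{theorem}\label{scheme}
If the configuration is an association scheme, then $\mu(v)=|\Gamma(v)|-1$ for every $v$.
\end{theorem}

\begin{proof}
Put $\Omega(v)=K_v\cap\partial(v)$. By Lemma \ref{coherent}, all kernels have the same size and $\Omega$ is coherent. Since $V$ is finite, $|\Omega^-(v)|=|\Omega(v)|$.

Take $u\in\Omega^-(v)$. Lemma \ref{block}, applied to the walk $u,v$ in $K_u$, shows that $u\in\partial(K_v)$. Also $u\notin\partial(v)$, because $v\in K_u$. Hence $\partial(K_v)$ contains the disjoint sets $\Omega^-(v)$ and $\partial(v)\setminus\Omega(v)$, and $\mu(v)\ge|\partial(v)|$. The Moser set $\{v\}$ gives the opposite inequality.
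\end{proof}

We return to an arbitrary configuration. The next result compares the boundary of $K_v$ with the out-neighbourhood of any vertex of $K_v$.

\begin{theorem}\label{walk}
Let $H$ be a core and let $v\in H$. Let $v=x_0,\dots,x_k$ be a walk in $K_v$, and put $O_i=[x_i]$. Then
$$|\partial(x_k)\cap O_0|\le|(\partial(K_v)\cap O_0)\setminus H|+\sum_{i=0}^k\frac{n(O_0)}{n(O_i)}\,|\partial(K_v)\cap O_i\cap H|.$$
\end{theorem}

\begin{proof}
An out-neighbour of $x_k$ outside $H$ belongs to $\partial(K_v)$. So, with $Q=O_0\cap H$, it is enough to bound $s=|\partial(x_k)\cap Q|$ by the sum on the right. Note that the traces of the classes on $Q\times Q$ form an association scheme.

Let $R_i$ be the class of $(v,x_i)$. For $u\in Q$, Lemma \ref{coherent} gives $R_i(u)\subset K_u\subset H$. For $u,y\in Q$, put
$$f_i(u)=\frac{|R_i(u)\cap K_v|}{|R_i(u)|},\qquad
b_i(u)=\frac{|R_i(u)\cap\partial(K_v)|}{|R_i(u)|},\qquad
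p(u,y)=\frac{|R_k(u)\cap\partial^-(y)|}{|R_k(u)|}.$$
By (iii), $p$ is constant on each class. Every vertex of $O_k\cap H$ has $s$ out-neighbours in $Q$, so $\sum_{y\in Q}p(v,y)=s$.

Let $X=(Q\setminus\Gamma(K_v))\cup\{v\}$. For $y\in X$, the set $\partial^-(y)$ is disjoint from $K_v$. Thus
\begin{equation}\label{pf}
p(u,y)\le 1-f_k(u)\qquad(u\in Q,\ y\in X).
\end{equation}
In particular, $p(v,y)=0$ for all $y\in X$.

For $0<\lambda<1$, define a reflexive coherent graph $\Lambda$ on $Q$ by
$$\Lambda(y)=\{y\}\cup\{u\in Q: p(u,y)>\lambda\}.$$
We have just seen that $X$ is a $v$--Moser set of $\Lambda$. By (\ref{pf}) and Theorem \ref{scheme},
\begin{align*}
|\{u\in Q\setminus X: 1-f_k(u)>\lambda\}|&\ge|\Lambda(X)\setminus X|\ge|\Lambda(v)|-1\\
&=|\Lambda^-(v)|-1=|\{y\in Q:p(v,y)>\lambda\}|.
\end{align*}
Integrating over $\lambda$, we obtain
$$s\le\sum_{u\in Q\setminus X}(1-f_k(u)).$$

Take $u\in Q\setminus X$. Since $R_0(u)=\{u\}\subset\Gamma(K_v)$, we have $f_0(u)+b_0(u)=1$. By Lemma \ref{density}, $f_i(u)+b_i(u)\ge f_{i-1}(u)$ for $1\le i\le k$. Adding these relations gives
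$$1-f_k(u)\le\sum_{i=0}^k b_i(u).$$

Finally, by (\ref{count}), each vertex of $O_i\cap H$ lies in $R_i(u)$ for exactly $|R_i(v)|\,n(O_0)/n(O_i)$ vertices $u\in Q$. Hence
$$\sum_{u\in Q}b_i(u)=\frac{n(O_0)}{n(O_i)}\,|\partial(K_v)\cap O_i\cap H|,$$
and the result follows.
\end{proof}

The case $k=0$ already contains the main theorem of \cite{ham}.

\begin{corollary}\label{onefibre}
Suppose that there is a single fibre, finite or infinite. Then (\ref{ham}) holds for every finite set $F$ and every $v\in F$.
\end{corollary}

\begin{proof}
Theorem \ref{walk}, with $k=0$, gives $\mu(v)\ge|\partial(v)|$ for $v$ in a core. Both sides are constant on $V$. Now apply (\ref{reduce}).
\end{proof}

In an association scheme, let $n_\Theta=|\Theta(v)|$ denote the valency of a coherent relation $\Theta$. Let $AB$ be the relation given by $(AB)(v)=B(A(v))$.

\begin{corollary}[The Scherk--Kemperman Theorem for association schemes]
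Any two reflexive coherent relations $A,B$ of an association scheme satisfy
$$n_{AB}\ge n_A+n_B-n_{A\cap B^-}.$$
\end{corollary}

\begin{proof}
Take $\Gamma=B$ and $F=A(v)$ in Corollary \ref{onefibre}.
\end{proof}

\section{The main result}

We first treat graphs in which the out-neighbours come in large groups.

\begin{theorem}\label{heavy}
Let $c\ge1$ be an integer. Suppose that $|\partial(x)|\ge c+1$ for every vertex $x$, and that $\partial(x)\cap O$ is empty or has at least $c$ elements, for every fibre $O$. Then $\mu(v)\ge c+1$ for some vertex $v$.
\end{theorem}

\begin{proof}
Assume that $\mu(v)\le c$ for all $v$, and fix a core $H$.

For fibres $O$ and $O'$, possibly equal, write $O\to O'$ if the vertices of $O$ have out-neighbours in $O'$. A {\em circuit} is a cyclic sequence $O_0\to\cdots\to O_k\to O_0$ of distinct fibres meeting $H$, where $k\ge0$. Its {\em centres} are the vertices of $H$ lying in those $O_i$ for which $n(O_i)$ is least.

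Let $v\in H$. We say that $v$ is {\em light} if $n([z])\ge n([v])$ for all $z\in\partial(K_v)\cap H$. We say that $v$ is {\em sealed} by a fibre $Z$ if
$$n(Z)>n([v]),\qquad \partial(K_v)\subset Z,\qquad K_v\cap Z=\emptyset.$$
A sealed vertex is light. By Lemma \ref{coherent}, if $Z$ seals $v$, then it seals every vertex of $[v]\cap H$.

\medskip
\noindent{\bf Claim 1.} {\em If $w$ is light, then there is a circuit avoiding $[w]$ whose fibres all meet $K_w$.}

Suppose not. Consider walks $w=x_0,\dots,x_k$ in $K_w$ with $x_1,\dots,x_k\notin[w]$. Along such a walk the fibres $O_i=[x_i]$ are distinct, so we may choose a longest one.

Let $z\in\partial(x_k)\setminus O_0$. Then $z\in\partial(K_w)$, since the walk cannot be extended. Moreover $z\notin O_1\cup\dots\cup O_k$, since otherwise we would obtain a circuit of the required kind. On the other hand, as $w$ is light, Theorem \ref{walk} gives
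$$|\partial(x_k)\cap O_0|\le|\partial(K_w)\cap(O_0\cup\dots\cup O_k)|.$$
Adding the two contributions, we find $|\partial(x_k)|\le\mu(w)\le c$, a contradiction.

\medskip
\noindent{\bf Claim 2.} {\em Let $y$ be a centre of a circuit $W$. Then either all vertices of $\partial(K_y)\cap H$ are centres of $W$, or $y$ is sealed by a fibre of $W$.}

Write $W$ as $O_0\to\cdots\to O_k\to O_0$, with $y\in O_0$. Suppose first that there is a walk $y=x_0,\dots,x_k$ in $K_y$ with $x_i\in O_i$. In Theorem \ref{walk}, the left side is at least $c$. The right side counts each of the at most $c$ vertices of $\partial(K_y)$ with a weight at most $1$. All these weights must be $1$, and this gives the first alternative.

If there is no such walk, then for some $1\le i\le k$ a vertex of $K_y\cap O_{i-1}$ has no out-neighbour in $K_y\cap O_i$. Put $Z=O_i$. This vertex has at least $c$ out-neighbours in $Z$, so $\partial(K_y)\subset Z$. If $n(Z)=n(O_0)$, we again have the first alternative.

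Let $n(Z)>n(O_0)$, and suppose that $K_y$ meets $Z$. Take a shortest walk in $K_y$ from $y$ to $Z$, and continue it through $O_{i+1},\dots,O_k$. It stays in $K_y$, because these fibres are disjoint from $\partial(K_y)$. It visits $Z$ exactly once. Theorem \ref{walk} now gives $c\le c\,n(O_0)/n(Z)<c$. Hence $K_y\cap Z=\emptyset$, and $Z$ seals $y$.

\medskip
If there are sealed vertices, choose one, say $v$, with $|K_v|$ minimal, and put $B=K_v$. Otherwise put $B=H$.

\medskip
\noindent{\bf Claim 3.} {\em If all fibres of a circuit $W$ meet $B$, then no centre of $W$ is sealed by a fibre of $W$.}

We may assume that $B=K_v$. Suppose that $O$ and $Z$ are fibres of $W$, and that $Z$ seals the vertices of $O\cap H$. The fibre sealing $v$ is disjoint from $K_v$, so it does not belong to $W$. Thus no fibre of $W$ meets $\partial(K_v)$.

Take a shortest walk in $K_v$ from $v$ to $Z$, and let $z$ be its last vertex. Continue along $W$ to a vertex $x$ in the fibre preceding $O$, taking $x=z$ if that fibre is $Z$. The resulting walk lies in $K_v$, and $z$ is its only vertex in $Z$. Moreover $\partial(x)\cap O\subset K_v$.

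Each $y\in\partial(x)\cap O$ is sealed by $Z$, so $|K_y|\ge|K_v|$. By Lemma \ref{block}, our walk meets $\partial(K_y)$. As $\partial(K_y)\subset Z$, this means that $z\in\partial(K_y)$. Applying (\ref{count}) to the coherent relation $y\mapsto\partial(K_y)$, we obtain
$$c\le|\{y\in O\cap H: z\in\partial(K_y)\}|\le c\,\frac{n(O)}{n(Z)}<c.$$
This proves the claim.

\medskip
There is a light vertex whose kernel lies in $B$. Indeed, we may take $v$ if there are sealed vertices, and otherwise any $u\in H$ with $n([u])$ minimal. Among the light vertices with kernel in $B$, choose $w$ with $|K_w|$ minimal.

Let $W$ be a circuit given by Claim 1 for $w$. The kernel $K_w$ contains centres of $W$, and $w$ is not one of them. Take a shortest walk in $K_w$ from $w$ to the set of centres of $W$, and let $y$ be its last vertex.

By Claims 2 and 3, all vertices of $\partial(K_y)\cap H$ are centres of $W$. In particular $y$ is light, so $K_y$ is not a proper subset of $K_w$. By Lemma \ref{block}, an earlier vertex of the walk belongs to $\partial(K_y)$. That vertex is a centre of $W$, contrary to the choice of the walk.
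\end{proof}

The general case follows by deleting arcs.

\begin{theorem}\label{main}
Let $d\ge2$ and $m\ge1$ be integers. Let $\Gamma$ be a reflexive locally finite graph which is a union of classes of a coherent configuration. Suppose that every vertex has degree at least $d$, and that its out-neighbours lie in at most $m$ fibres. Then there is a fibre $O$ such that
$$|\Gamma(F)|\ge |F|+2+\Big\lceil\frac{d-2}{m}\Big\rceil-|\Gamma^-(v)\cap F|$$
for every $v\in O$ and every finite set $F$ containing $v$.
\end{theorem}

\begin{proof}
Put $c=\lceil(d-2)/m\rceil$. By (\ref{reduce}) and Lemma \ref{coherent}, it is enough to find one vertex with $\mu\ge c+1$.

Suppose that $c=0$. Choose $v$ with $|K_v|$ minimal, and take $y\in\partial(v)$. If $y\notin K_v$, then $\mu(v)\ge1$. If $y\in K_v$, then $\mu(y)\ge1$ by Lemma \ref{block}.

Suppose that $c\ge1$. Then $|\partial(x)|\ge d-1\ge m(c-1)+2$ for every $x$. Whenever a fibre contains fewer than $c$ out-neighbours of $x$, delete the arcs from $x$ to these out-neighbours. This rule depends only on the two fibres involved, so the new graph is reflexive and coherent.

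Some fibre contains at least $c$ out-neighbours of $x$. Hence $x$ loses at most $(m-1)(c-1)$ of them, and keeps at least $c+1$. By Theorem \ref{heavy}, the new graph has a vertex $v$ with $\mu(v)\ge c+1$. A $v$--Moser set of $\Gamma$ remains a $v$--Moser set after the deletion, and its boundary can only shrink. So $\mu(v)\ge c+1$ in $\Gamma$ too.
\end{proof}

The bound cannot be increased. We use a forest with arcs sent back from the leaves, a familiar kind of construction for graphs of large outdegree. When $3\le d\le m+2$, it gives graphs without three openly disjoint cycles, as in \cite{tho2}.

\begin{proposition}\label{sharp}
Let $d\ge2$ and $m\ge1$. There is a finite reflexive graph, with all degrees at least $d$ and with a group of automorphisms having $m$ orbits, in which every vertex $v$ belongs to a set $F$ satisfying
$$|\Gamma(F)|\le |F|+2+\Big\lceil\frac{d-2}{m}\Big\rceil-|\Gamma^-(v)\cap F|.$$
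\end{proposition}

\begin{proof}
Put $k=1+\lceil(d-2)/m\rceil$. Take a rooted forest with $m$ levels and $k+1$ roots. The roots form one {\em family}. Each vertex not on the last level has $dk$ children, divided into $d$ families of size $k$. The {\em mates} of a vertex are the other members of its family. A vertex counts as its own ancestor and descendant.

The arcs of $\Gamma$ are the loops, the arcs from each vertex to its children, and the arcs from each leaf to all mates of its ancestors. A leaf has degree
$$1+k+(m-1)(k-1)=2+m(k-1)\ge d,$$
and the other vertices have degree $dk+1$. The automorphisms of the forest which map families to families preserve $\Gamma$, and their orbits are the $m$ levels.

Fix $v$. Let $S$ consist of the mates of $v$, together with its parent if it has one. Then $|S|=k$. Obtain $F$ from $V$ by removing $S$ and all descendants of mates of $v$. We have removed $\partial^-(v)$, so $F\cap\Gamma^-(v)=\{v\}$. An arc ending at a proper descendant of a mate of $v$ starts at a descendant of the same mate. Hence $\partial(F)\subset S$, and $|\Gamma(F)|\le|F|+k$.
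\end{proof}

Nor can Theorem \ref{main} be asserted for every fibre, even when $m=1$. Let $d\ge3$, take $d-1$ roots with $d-1$ children each, and add the loops and an arc from every child to every root. Each child $v$ has $\mu(v)\le1$, as we see by removing its parent from $V$.

\begin{corollary}\label{cycles}
Let $\Gamma$ be a finite loopless coherent graph with all degrees at least $r\ge1$, in which the out-neighbours of each vertex lie in at most $m$ fibres. Then some vertex lies on
$$1+\Big\lceil\frac{r-1}{m}\Big\rceil$$
openly disjoint directed cycles. This number is best possible for all $r$ and $m$.
\end{corollary}

\begin{proof}
Add the loops. Theorem \ref{main}, with $d=r+1$, gives a vertex $v$ with $\mu(v)\ge1+\lceil(r-1)/m\rceil$. Let $S\subset V\setminus\{v\}$ meet every cycle through $v$ in the original graph. The vertices reachable from $v$ without entering $S$ form a $v$--Moser set with boundary in $S$. So $|S|\ge\mu(v)$. The cycles are now supplied by Menger's Theorem, after splitting $v$ into a source and a sink.

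For sharpness, delete the loops from the graph of Proposition \ref{sharp}. The set $S$ constructed there meets every cycle through $v$.
\end{proof}

Taking the orbits of a transitive group, we recover Mader's Theorem. Taking the orbits of the trivial group and $r=2$, we recover Thomassen's Theorem \cite{tho1}. Finally, for $m=1$ the corollary gives $|V|\ge1+r(g-1)$, where $g$ is the length of a shortest directed cycle. Thus the Caccetta--H\"aggkvist Conjecture, proved for vertex-transitive graphs in \cite{ham81}, holds for every loopless coherent relation of an association scheme.

\end{document}
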